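\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{EqLemma}{Equational Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Height}{\operatorname{ht}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
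\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Compatible ideals and finite covers in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete, perfectoid pure, $\bQ$-Gorenstein local ring of mixed characteristic $(0,p)$, with $F$-finite residue field and index prime to $p$. We prove that every uniformly perfectoid compatible ideal of $R$ is the trace ideal of an integral $R$-algebra, and of a finite $R$-algebra if it contains $p$. We also characterize compatibility in terms of finite covers alone. This carries a theorem of Polstra and Schwede to mixed characteristic. The main tool is an equational lemma: a local cohomology class is $g$-almost zero in all perfectoid algebras if and only if it dies in a finite cover which, away from $g=0$, is obtained by adjoining roots of monic polynomials.
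\end{abstract}

\maketitle

\section{Introduction}

In an $F$-pure ring, the ideals preserved by every $p^{-e}$-linear map record where the ring fails to be $F$-regular. These uniformly compatible ideals go back to \cite{Fed,MR}, and they are the characteristic $p$ counterparts of unions of log canonical centers \cite{Sch}. In a $\bQ$-Gorenstein domain the smallest nonzero one, the test ideal, can be described without Frobenius. It is the \emph{trace ideal}
\[
\tau_{S/R}=\operatorname{Im}\big(\Hom_R(S,R)\xrightarrow{\ \phi\mapsto\phi(1)\ }R\big)
\]
of a suitable finite extension $S$ \cite{Smi,BST}. Polstra and Schwede \cite{PS} proved that in an $F$-finite, $F$-pure, $\bQ$-Gorenstein local ring \emph{every} uniformly compatible ideal is the trace ideal of a finite algebra. They gave the passage to mixed characteristic as their reason for seeking such a description.

The corresponding objects in mixed characteristic have since been defined. A ring is \emph{perfectoid pure} if it is a pure subring of a perfectoid ring \cite{BMPb}. Following Fayolle \cite{Fay}, an ideal $I$ of a complete local ring $R$ is \emph{uniformly perfectoid compatible} if
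\[
\phi\big((IB)_{\perfd}\big)\subseteq I
\]
for every perfectoid $R$-algebra $B$ and every $R$-linear map $\phi\colon B\to R$. Fayolle showed that a perfectoid pure ring has finitely many such ideals and related them to log canonical centers; see also \cite{CFM}. Are these ideals produced by finite covers? We prove that they are.

The argument of \cite{PS} refines the Equational Lemma of Hochster and Huneke \cite{HH92,HL}. It builds a cover from an equation $\eta^p=u\eta$ satisfied by a local cohomology class. There is no such equation in mixed characteristic. Bhatt \cite{Bha20} proved that all local cohomology below the top degree dies in finite covers, but his covers come with no control on where they split. In top degree, the test ideals defined by finite covers and by big Cohen--Macaulay algebras are compared in \cite{BMPa} after a small perturbation. Such a perturbation loses every compatible ideal except the smallest one.

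Our replacement for the equation is the following exact criterion. A \emph{monic tower} over a ring $A$ is an algebra obtained from $A$ by finitely many extensions $A'\subseteq A'[Y]/(F)$ with $F$ monic of positive degree. It is a finite free complete intersection over $A$.

\begin{EqLemma}[Theorem \ref{thm.equational}]
Let $(R,\fm)$ be a $p$-torsion-free complete Noetherian local ring with $F$-finite residue field of characteristic $p$. For $g\in\fm$ and $\eta\in H^i_\fm(R)$ the following are equivalent.
\begin{enumerate}
\item $(gB)_{\perfd}\cdot\eta=0$ in $H^i_\fm(B)$ for every perfectoid $R$-algebra $B$.
\item $\eta$ maps to zero in $H^i_\fm(S)$ for a finite $R$-algebra $S$ such that $S[1/g]$ is a monic tower over $R[1/g]$.
\end{enumerate}
\end{EqLemma}

\begin{MainTheorem}[Corollary \ref{cor.main}]
Let $R$ be as above. Assume that $R$ is perfectoid pure and $\bQ$-Gorenstein of index prime to $p$, with canonical cover $T$. For an ideal $I\subseteq R$ the following are equivalent.
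\begin{enumerate}
\item $I$ is uniformly perfectoid compatible.
\item For every $n$ there is a finite $R$-algebra $S$ with $I\subseteq\tau_{S/R}\subseteq I+p^nR$ which, for each prime $P\not\supseteq I$, admits an $R$-algebra map to a monic tower over $T_P$.
\end{enumerate}
If these hold, then $I=\tau_{S/R}$ for an integral $R$-algebra $S$. If in addition $p\in I$, then $S$ can be taken finite.
\end{MainTheorem}

The statement differs from the one in characteristic $p$ in two ways, and Section~\ref{sec.questions} shows that both are forced. A compatible ideal that does not contain $p$ need not be the trace ideal of a finite algebra. The trace ideal of an arbitrary finite algebra need not be compatible. As a by-product of the proof, compatibility passes to completed localizations at primes containing $p$ (Corollary~\ref{cor.localize}).

The proof has two parts. We first treat the absolute integral closure of a domain, obtaining the analog of Smith's theorem \cite{Smi}. Here we use Gabber's partial algebraization \cite{ILO} to induct on the dimension. Absolute integral closures kill too many classes to see a general compatible ideal, so we then turn to absolutely integrally closed rings with many components. We filter their local cohomology, in the manner of Hochster's formula for Stanley--Reisner rings, by pieces coming from domains. The functor used for this is a Zariski version of the Riemann--Hilbert functor of Bhatt and Lurie described in \cite[\S3]{Bha20}. The idea of reading an equational lemma as the vanishing of cohomology with finite coefficients is from \cite{Bha12}.

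\section{Background}

Throughout, $(R,\fm)$ is a $p$-torsion-free complete Noetherian local ring whose residue field is $F$-finite of characteristic $p$. For a prime $\fp$ we write $E_\fp$ for the injective hull of $R/\fp$, and $E=E_\fm$. We shorten ``uniformly perfectoid compatible'' to \emph{compatible}. A ring is \emph{absolutely integrally closed} if every monic polynomial of positive degree over it has a root. For a domain or integral scheme, a superscript $+$ denotes its normalization in an algebraic closure of its function field. The $p$-adic completion of a ring $B$ is written $B^{\wedge}$.

An integral algebra $B'$ over a perfectoid ring $B$ has a universal map to a perfectoid ring $B'_{\perfd}$ \cite[Theorem 10.11]{BS}. For an ideal $J\subseteq B$, the kernel $J_{\perfd}$ of $B\to(B/J)_{\perfd}$ depends only on $\sqrt J$. Up to $p$-adic closure, its formation commutes with sums and with maps of perfectoid rings, and $(g)_{\perfd}$ is generated by any compatible system of roots $g^{1/p^e}$ in $B$; see \cite[\S2]{Fay}. We use the following theorems.

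\begin{enumerate}[(A)]
\item (Andr\'e's lemma \cite[Theorem 7.14]{BS}.) Every perfectoid ring has a $p$-completely faithfully flat map to an absolutely integrally closed perfectoid ring.
\item (Excision \cite[Corollary 8.12]{BS}.) Let $B\to B'$ be a map of integral algebras over a perfectoid ring which is an isomorphism outside $V(J)$. Then $B_{\perfd}\to B'_{\perfd}$ and $(B/J)_{\perfd}\to(B'/JB')_{\perfd}$ have the same cone.
\item (Almost purity \cite[Theorem 10.9]{BS}.) Let $B$ be perfectoid, and let $B'$ be a finite, finitely presented $B$-algebra with an action of a finite group $G$ making it Galois over $B[1/\Delta]$. Put $C=B'_{\perfd}$. Then $(\Delta)_{\perfd}$ kills the cokernels of $B\to C^G$ and of $C\otimes_BC\to\prod_GC/p^n$.
\item (\cite{HH92}, \cite[Theorem 1.1]{Bha20}.) If $D$ is an excellent local domain of residue characteristic $p$, then $D^+/p^n$ is a balanced big Cohen--Macaulay $D/p^n$-module. So $D^+$ has local cohomology only in degree $\dim D$. If $D$ is regular, then $D^+/p^n$ is flat over $D/p^n$.
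\item (\cite[Theorem 1.11]{Bha20}.) If $Y$ is integral, proper and dominant over a $p$-torsion-free Noetherian domain $A$, then $\RG(Y^+,\cO/p)=A^+/p$.
\item (Gabber \cite[Exp.~IV, \S4]{ILO}.) A complete local domain of mixed characteristic and dimension $d\geq2$ has a finite normal extension domain which is finite over some $V[[t_2,\dots,t_d]]$ and \'etale over the prime $(\pi)$. Here $(V,\pi)$ is a complete discrete valuation ring.
\item (\cite[Tag 0GY6]{Stacks}.) If $B$ is absolutely integrally closed, then $H^i(\Spec B,\bF_p)=0$ for $i>0$. The local rings of $B$ are strictly henselian, so \'etale and Zariski cohomology agree here.
\end{enumerate}

\begin{lemma}\label{lem.aic}
If $B$ is reduced, $p$-torsion-free and absolutely integrally closed, then $B^\wedge$ is perfectoid.
\end{lemma}
\begin{proof}
Let $b\in B[1/p]$ with $b^p\in B$. All powers of $b$ lie in $p^{-e}B$ for some $e$, and $p^e$ divides $\binom{p^e}{j}$ when $p\nmid j$. Hence $(Y-b)^{p^e}\in B[Y]$. This polynomial has a root in $B$, which must be $b$. It follows that Frobenius $B/p^{1/p}\to B/p$ is injective. It is clearly surjective, so \cite[Lemma 3.10]{BMS} applies.
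\end{proof}

\begin{definition}
Suppose $B^\wedge$ is perfectoid and $g\in B$. An element of a $p$-power torsion $B$-module is \emph{$g$-almost zero} if it is killed by $(gB^\wedge)_{\perfd}$. For an ideal $I\subseteq R$ we put
\[
C_R(I)=\sum_{B,\phi}\phi\big((IB)_{\perfd}\big),
\]
where $B$ runs over perfectoid $R$-algebras and $\phi$ over $\Hom_R(B,R)$.
\end{definition}

The $g$ for which a given element is $g$-almost zero form a radical ideal. Likewise $C_R(I)=\sum_iC_R(g_i)$ whenever $\sqrt I=\sqrt{(g_1,\dots,g_s)}$. By definition $I$ is compatible if and only if $C_R(I)\subseteq I$. If $R$ is perfectoid pure, then some $R\to B$ splits because $R$ is complete, and so $I\subseteq C_R(I)$.

Note also that the trace ideal of a finite product of algebras is the sum of their trace ideals, and that an algebra map $S\to S'$ gives $\tau_{S'/R}\subseteq\tau_{S/R}$.

\begin{lemma}\label{lem.matlis}
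Let $L$ be a subset of an $R$-module $B$, and let $\fa$ be generated by all $\phi(l)$ with $l\in L$ and $\phi\in\Hom_R(B,R)$. Let $\zeta$ be an element of an $R$-module $M$. If $\zeta\otimes l=0$ in $M\otimes_RB$ for all $l\in L$, then $\fa\zeta=0$. The converse holds if $M=E$.
\end{lemma}
\begin{proof}
We have $(1\otimes\phi)(\zeta\otimes l)=\phi(l)\zeta$. By Matlis duality, the maps $1\otimes\phi$ are all the maps $E\otimes B\to E$, and these separate elements.
\end{proof}

As in \cite{PS}, $R$ is \emph{$\bQ$-Gorenstein} if it is S2, Gorenstein in codimension one, and $\omega_R^{(r)}\cong R$ for some $r>0$. The least such $r$ is the \emph{index}, and $\bigoplus_{i=0}^{r-1}\omega_R^{(i)}$ is a \emph{canonical cover}.

We now construct the algebras that will have the desired trace ideals. Let $T$ be either $R$ itself or, when $R$ is $\bQ$-Gorenstein of index $r$ prime to $p$, a canonical cover. Freely adjoin to $T$ a root of each monic polynomial of positive degree, and repeat this countably often. The result $T_\infty$ is absolutely integrally closed, is a directed union of monic towers over $T$, and maps to every absolutely integrally closed $T$-algebra. Put $\bT=(T_\infty)_{\red}$. For $g\in R$ let
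\[
S_g\subseteq\bT[1/g]\qquad\text{and}\qquad S'_g\subseteq T_\infty[1/g]
\]
be the integral closures of $R$. Lemma~\ref{lem.aic} applies to $\bT$ and to $S_g$.

\begin{lemma}\label{lem.covers}
\leavevmode
\begin{enumerate}[(a)]
\item Every perfectoid $R$-algebra $B$ maps to a perfectoid $\bT$-algebra $B'$ in such a way that $K\otimes^{\mathbf L}_RB\to K\otimes^{\mathbf L}_RB'$ is injective on cohomology whenever $K$ has $p$-power torsion cohomology.
\item If $p\in\fp$, the kernel of $H^i_\fp(\bT)_\fp\to H^i_\fp(S_g)_\fp$ consists of $g$-almost zero elements.
\item $S'_g\to S_g$ is surjective, and its kernel is an $R[1/g]$-module. The ring $S'_g$ is a directed union of finite $T$-algebras $S$ for which $S[1/g]$ is a monic tower over $T[1/g]$.
\item A finite $R$-algebra that maps to a monic tower over $T[1/g]$ maps to $S_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split maps and $p$-completely faithfully flat maps have the stated injectivity. Perfectoid rings are reduced, so (A) settles the case $T=R$.

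In the other case we may assume by (A) that $B$ contains a root of the $r$th cyclotomic polynomial. Then the grading gives an action of $G=\bZ/r$ on $T\otimes_RB$ with invariants $B$. Let $C=(T\otimes_RB)_{\perfd}$, and write $B=W(B^\flat)/\xi$. Since $r$ is invertible, $C^G=W((C^\flat)^G)/\xi$ is perfectoid and is a direct summand of $C$. The points of $C^G$ and of $B$ with values in a $p$-complete, absolutely integrally closed valuation ring are in both cases the $G$-orbits of points of $T\otimes_RB$. So $C^G=B$ by arc descent \cite[Proposition 8.10]{BS}. Thus $B\to C$ splits, and we apply (A) to $C$.

(b) The map $\bT\to S_g$ is integral and an isomorphism outside $V(g)$. By (B), the cone of its $p$-completion is a complex of $(\bT^\wedge/g)_{\perfd}$-modules.

(c) Any lift of an element of $S_g$ to $T_\infty[1/g]$ is integral over $R$, and the kernel is the nilradical of $T_\infty[1/g]$. For $S$ take the algebras generated by the image of a tower $T'\subseteq T_\infty$ and finitely many integral elements of $T'[1/g]$.

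(d) The tower maps to the absolutely integrally closed ring $\bT[1/g]$.
\end{proof}

Finally we need a way to compare local cohomology at different primes. Let $\fp\ni p$ be a prime, let $k=\dim R/\fp$, and let $y_1,\dots,y_k$ lift a system of parameters of $R/\fp$. The top \v Cech cocycle $(y_1\cdots y_k)^{-N}$ defines, for every complex $M$, a natural map $M\to\RG_{(y)}(M)[k]$. We write the induced map as
\[
H^n_\fp(M)\longrightarrow H^{n+k}_\fm(M),\qquad \zeta\longmapsto\zeta/y^N.
\]
When almost zero elements make sense in these modules, we say that $M$ satisfies $(*_g)$ if the following holds for all such $\fp$ and $y$, and all $n$:
\begin{quote}
if $\zeta\in H^n_\fp(M)$ and $\zeta/y^N$ is $g$-almost zero for every $N$, then $\zeta=0$ in $H^n_\fp(M)_\fp$.
\end{quote}
For $\fp=\fm$ this says that $H^n_\fm(M)$ has no nonzero $g$-almost zero element. The other primes are what will let us pass from integral algebras to finite ones.

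\section{Proof of Main Theorem}

Both results of the introduction come from the next theorem.

\begin{theorem}\label{thm.key}
Let $g\in R$, and let $S$ be a reduced, $p$-torsion-free, absolutely integrally closed, integral $R$-algebra. If $S$ is an integrally closed subring of $S[1/g]$, then $S$ satisfies $(*_g)$.
\end{theorem}

We prove it first for domains and then in general.

\subsection{Domains}

\begin{lemma}\label{lem.completion}
Let $(D,\fn)$ be an excellent normal local domain of residue characteristic $p$ and dimension $d$, with $\fn$-adic completion $\widehat D$. Let $g\in D$. A class of $H^d_\fn(D)$ is zero (respectively $g$-almost zero) in $H^d_\fn(D^+)$ if and only if it is so in $H^d_\fn(\widehat D^+)$.
\end{lemma}
\begin{proof}
The localizations of $D^+$ at its maximal ideals are absolute integral closures of the henselization $D^h$. So it suffices to show that $H^d_\fn((D^h)^+)\to H^d_\fn(\widehat D^+)$ is injective. A class in the kernel is defined over a finite normal extension $D_1$ of $D^h$, and it dies in a finite cover of the domain $\widehat{D_1}$. By Popescu's theorem it dies in a finite surjective cover of a smooth $D_1$-algebra mapping to $\widehat{D_1}$. That algebra has a retraction to the henselian ring $D_1$. Base change along the retraction gives a finite surjective cover of $D_1$ in which the class dies.
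\end{proof}

The next lemma is a familiar kind of application of almost purity; compare \cite[\S5]{CLM}.

\begin{lemma}\label{lem.trace}
Let $V$ be a complete discrete valuation ring of mixed characteristic with $F$-finite residue field. Let $D$ be a finite extension domain of $A=V[[t_2,\dots,t_d]]$ that is \'etale over $A[1/\Delta]$. Let $J\subseteq A$ be an ideal containing a power $p^n$, let $z\in D$, and let $0\neq g\in D$. If $g^{1/p^e}z\in(J+\fm_A^N)D^+$ for all $e$ and $N$, then $\Delta^{1/p^e}z\in JD^+$ for all $e$.

In particular, a class of $H^d_{\fm_A}(D)$ that is $g$-almost zero in $H^d_{\fm_A}(D^+)$ is $\Delta$-almost zero there.
\end{lemma}
\begin{proof}
We may replace $g$ by a nonzero multiple in $A$. We may replace $D$ by the normalization of $A$ in a Galois closure, with group $G$. Then every conjugate $\sigma(z)$ satisfies the hypothesis.

Let $A_\infty\subseteq D^+$ be the union of the regular rings $V'[[t_2^{1/p^e},\dots,t_d^{1/p^e}]]$, where $V'$ runs over the finite normal extensions of $V$. It is normal. Frobenius is surjective on $A_\infty/p$ because the residue field is $F$-finite. So $A_\infty^\wedge$ is perfectoid. Put $\fa=(\Delta A_\infty^\wedge)_{\perfd}$ and $C=(D\otimes_AA_\infty^\wedge)_{\perfd}$. The ring $C$ maps to $(D^+)^\wedge$.

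Let $b\in C$ and $\delta\in\fa$. We claim that $\delta\sum_\sigma\sigma(bz)\in JC$. By (C) this element is the image of some $a\in A_\infty^\wedge$. Modulo $p^n$, the element $a$ agrees with an element $a_0$ of one of the regular rings $A_1\subseteq A_\infty$. The hypothesis on the $\sigma(z)$ gives $g^{1/p^e}a_0\in(J+\fm_A^N)D^+$. By the flatness in (D),
\[
g^{1/p^e}\in\big((J+\fm_A^N)A_1:_{A_1}a_0\big)D^+\qquad\text{for all }e.
\]
A real valuation on $D^+$ that is positive on $\fm_{A_1}$ shows that the colon ideal is the unit ideal. As $N$ is arbitrary, $a_0\in JA_1$. This proves the claim.

Given $\delta'\in\fa$, (C) provides $a_i,b_i\in C$ such that, modulo $p^n$, the sum $\sum_ia_i\sigma(b_i)$ is $\delta'$ for $\sigma=1$ and $0$ otherwise. Then
\[
\delta\delta'z\equiv\sum_ia_i\,\delta\sum_\sigma\sigma(b_iz)\pmod{p^n},
\]
so $\fa^2z\subseteq JC$. Now $\fa$ generates the idempotent ideal $(\Delta^{1/p^\infty})$ of $D^+/p^n$, which gives the first assertion. For the second, take $J=(p^n,t_2^n,\dots,t_d^n)$ and note that $D^+/JD^+$ embeds in $H^d_{\fm_A}(D^+)$ by (D).
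\end{proof}

\begin{proposition}\label{prop.domain}
Let $(D,\fn)$ be an excellent local domain of dimension $d$ whose residue field is $F$-finite of characteristic $p$, and let $0\neq g\in D$. Then $H^d_\fn(D^+)$ has no nonzero $g$-almost zero element.
\end{proposition}
\begin{proof}
Let $\eta$ be $g$-almost zero. We may pass to a finite normal extension, localize at one of its maximal ideals, and use Lemma~\ref{lem.completion}. So assume that $D$ is complete and normal and that $\eta$ comes from $H^d_\fn(D)$.

If $p=0$ in $D$, write $\eta=[z/x_1\cdots x_d]$. Then $z$ lies in the tight closure of $(x_1,\dots,x_d)$ by \cite{HH91}, and so $z\in(x_1,\dots,x_d)D^+$ by \cite{Smi}. Assume from now on that $p\neq0$. If $d=1$, then $D^+$ is a valuation ring of rank one and the claim is clear. We let $d\geq2$ and use induction.

By (F) we may assume that $D$ is finite over $A=V[[t_2,\dots,t_d]]$ and \'etale over $A[1/\Delta]$, where $\pi\nmid\Delta$. Put $A_0=V[[t_2,\dots,t_{d-1}]]$, with maximal ideal $\fm_0$, and put $t=t_d$. After a change of variables we may assume that $\Delta\in A_0[t]$ is a Weierstrass polynomial of positive degree.

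\emph{Step 1: $\eta$ is $h$-almost zero for some $0\neq h\in A_0$.} By Lemma~\ref{lem.trace}, $\eta$ is $\Delta$-almost zero. The ring $D$ is finite over $A_0[[\Delta]]$, whose prime $(\Delta)$ has residue characteristic zero. Let $s=\Delta^{1/m}$, where $m$ is divisible by all ramification indices over that prime. By Abhyankar's lemma the normalization of $D[s]$ is \'etale over $A_0[[s]][1/\Delta']$ for some $\Delta'\notin(s)$. By Lemma~\ref{lem.trace} again, $\eta$ is $\Delta'$-almost zero. The constant term $h\in A_0$ of $\Delta'$ is nonzero and lies in $\sqrt{(\Delta,\Delta')}$, so it works.

\emph{Step 2: algebraization.} We follow \cite[Exp.~V]{ILO}. Let $A^h$ be the henselization of $A_0[t]$ at $(\fm_0,t)$. Weierstrass division shows that $A$ is the $\Delta$-adic completion of $A^h$. By \cite[Th\'eor\`eme 5]{Elk}, $D$ descends to a finite $A^h$-algebra, and hence to a finite algebra $D_0$ over a local ring of an \'etale neighborhood of $(\fm_0,t)$. The completion of $D_0$ is $D$, so $D_0$ is a normal local domain.

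Let $Y$ be the normalization of $\mathbb P^1_{A_0}$ in the fraction field of $D_0$. By Zariski's main theorem, $D_0=\cO_{Y,x}$ for a closed point $x$ lying over $t=0$. Let $\cO^+$ be the pushforward of $\cO_{Y^+}$ to $Y$. By Step 1 and Lemma~\ref{lem.completion}, it suffices to show that $H^d_x(\cO^+)$ has no nonzero $h$-almost zero element.

\emph{Step 3: lowering the dimension.} Let $F\subseteq Y$ be the closed fiber, which is a curve. By (E), $H^i_F(Y,\cO^+)=H^i_{\fm_0}(A_0^+)$, and this vanishes for $i=d$. So we have an exact sequence of $A_0^+$-modules
\[
H^{d-1}_{\fm_0}(A_0^+)\longrightarrow M:=H^{d-1}_{F\setminus x}(Y\setminus x,\cO^+)\longrightarrow H^d_x(\cO^+)\longrightarrow0.
\]
The section $t=\infty$ of $\mathbb P^1_{A_0^+}$ lifts to a section of $Y^+\to\Spec A_0^+$, and this section misses the preimage of $x$. Pulling back along it splits the first map. Hence $H^d_x(\cO^+)$ is isomorphic to an $A_0^+$-submodule of $M$.

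By (D), $H^{d-1}_{x'}(\cO^+)=0$ at every closed point $x'$ of $F$. So $M$ embeds in $\bigoplus_\gamma H^{d-1}_\gamma(\cO_{Y,\gamma}^+)$, where $\gamma$ runs over the generic points of $F$. Each $\cO_{Y,\gamma}$ is an excellent domain of dimension $d-1$ with $F$-finite residue field. Since the roots of $h$ lie in $A_0^+$, the induction hypothesis finishes the proof.
\end{proof}

\begin{corollary}\label{cor.domain}
Let $D=R/P$ for a prime $P$, and let $g\notin P$. Then $D^+$ satisfies $(*_g)$.
\end{corollary}
\begin{proof}
We may assume $P\subseteq\fp$. Let $c=\Height(\fp/P)$. By (D), $H^n_\fp(D^+)=0$ for $n<c$, and $H^n_\fp(D^+)_\fp=0$ for $n>c$. So let $\zeta\in H^c_\fp(D^+)$ satisfy the hypothesis of $(*_g)$. The map $D\zeta[-c]\to\RG_\fp(D^+)$ induces $H^k_\fm(D\zeta)\to H^{c+k}_\fm(D^+)$, whose image is generated by the classes $\zeta/y^N$. So the hypothesis does not depend on $y$.

We may therefore assume that $x_1,\dots,x_c,y_1,\dots,y_k$ is a system of parameters of $D$ with all $x_i\in\fp$, and with $x_1=p$ if $p\notin P$. Write the image of $\zeta$ in $H^c_{(x)}(D^+)$ as $[z/(x_1\cdots x_c)^m]$, with $z$ in a finite extension $D'$ of $D$. Put $J=(x_1^m,\dots,x_c^m)$. By (D) the hypothesis says that
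\[
g^{1/p^e}z\in\big(J+(y_1^N,\dots,y_k^N)\big)D^+\qquad\text{for all }e,N.
\]

If $p\in P$, then $z$ is in the tight closure of each of these ideals of $D'$ by \cite{HH91}. Using a test element and Krull's intersection theorem, $z\in(JD')^*$. Hence $z\in JD^+$ by \cite{Smi}.

If $p\notin P$, apply Lemma~\ref{lem.trace} to $V[[x_2,\dots,x_c,y_1,\dots,y_k]]\subseteq D'$, with $V$ a Cohen ring. It shows that $\zeta$ is $\Delta$-almost zero in $H^c_\fp(D^+)_\fp$ for some $\Delta\neq0$. Now apply Proposition~\ref{prop.domain} to $D_\fp$.
\end{proof}

\subsection{Rings with many components}

Let $S$ and $g$ be as in Theorem~\ref{thm.key}. Let $X=\Spec S$, a spectral space of finite dimension. The filtration constructed below behaves better over Fontaine's ring $\bA=W((S^\wedge)^\flat)$ than over $S$, so we work there first.

For each $f\in R$ fix a compatible system of $p$-power roots in $S$, and let $[f]\in\bA$ be its Teichm\"uller lift. With $\xi=p-[p]$ we have $\bA/\xi=S^\wedge$, and $[f]^{1/p^e}$ maps to $f^{1/p^e}$. For complexes of $\bA$-modules with $(p,\xi)$-power torsion cohomology, we use the elements $[f]$ in place of $f$ to define $\RG_\fp$, localization at $\fp$, and $\zeta/y^N$. An element is $g$-almost zero if all $[g]^{1/p^e}$ kill it. So $(*_g)$ makes sense for such complexes.

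For a closed set $Z=V(J)\subseteq X$ put
\[
\Psi(Z)=\RG_{(p,\xi)}W\big((S^\wedge/JS^\wedge)_{\perfd}^\flat\big).
\]
Then $\Psi(\emptyset)=0$, the functor $\Psi$ turns cofiltered intersections into colimits, and it has Mayer--Vietoris triangles for $Z\cup Z'$. Indeed, the last two statements can be checked modulo $\xi$, where they follow from the universal property of perfectoidization and from (B).

Thus the fiber of $\Psi(X)\to\Psi(X\setminus U)$ is a cosheaf in the open set $U$, with values in the derived $\infty$-category $D(\bA)$. Since $X$ has finite dimension, $D(X,\bZ)$ is the category of $D(\bZ)$-valued sheaves on $X$ \cite[Theorem 3.12]{CM}. So the cosheaf extends to an exact, colimit preserving, $D(\bZ)$-linear functor
\[
\Phi\colon D(X,\bZ)\longrightarrow D(\bA),\qquad\Phi(\bZ_Z)=\Psi(Z).
\]
We apply it only to complexes that are bounded below. For $\fp\ni p$ we write
\[
\bH^n_\fp(\cF)=H^n_\fp(\Phi\cF)_\fp.
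\]
For $P\in\Spec R$ let $\iota_P\colon X_P\to X$ be the inclusion of the fiber over $P$, which is a profinite set.

\begin{lemma}\label{lem.strata}
Let $\cF=\bR\iota_{P*}\cL$ with $\cL\in D^+(X_P,\bZ)$, and let $h\in R$.
\begin{enumerate}[(a)]
\item If $h\in P$, then every $[h]^{1/p^e}$ kills $\bH^n_\fp(\cF)$.
\item If $h\notin P$, then $[h]$ is surjective on $\bH^n_\fp(\cF)$. If $p\notin P$, so is $\xi$.
\item If $g\notin P$, then $\Phi\cF$ satisfies $(*_g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The locally constant functions $X_P\to\bZ$ act on $\cL$, and hence on all the modules in question. These modules are therefore global sections of sheaves on the profinite set $X_P$, and each assertion can be checked on stalks.

The stalk of $\iota_{P*}$ at a point $x'\in X$ is given by sections over the closed subset $X_P\cap\Spec S_{x'}$ of $X_P$. So $\iota_{P*}$ is exact and commutes with filtered colimits. Passing to the stalk at $x\in X_P$ thus replaces $\cF$ by the constant complex $\cL_x$ on $\overline{\{x\}}$. Now $\cL_x$ is a sum of shifted abelian groups, and $S/x=D^+$ for $D=R/P$. So we may replace $\Phi\cF$ by
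\[
\RG_{(p,\xi)}(W)\otimes^{\mathbf L}_\bZ\Lambda,\qquad W=W\big(((D^+)^\wedge)^\flat\big),
\]
where $\Lambda$ is an abelian group. Then (a) is clear. It also shows that $\bH^n_\fp(\cF)=0$ unless $P\subseteq\fp$, which we now assume.

Let $c=\Height(\fp/P)$ and $K=H^{c+1}_\fp(W)$. Since $W/\xi=(D^+)^\wedge$, (D) gives $H^i_\fp(W)=0$ for $i\leq c$, and
\[
K[\xi]=H^c_\fp(D^+).
\]
After localizing at $\fp$, the support is cut out by $c+1$ elements. These are $p$, $\xi$ and $c-1$ parameters if $p\notin P$, and $p=\xi$ and $c$ parameters if $p\in P$. Hence $K_\fp$ is the only localized cohomology, and it is divisible by $p$ and by $\xi$. The modules in (b) are thus $K_\fp\otimes\Lambda$ and $\Tor_1^\bZ(K_\fp,\Lambda)$.

(b) It suffices to prove surjectivity on $K_\fp[p]$. Surjectivity then follows on each $K_\fp[p^m]$ and on $K_\fp$, and so on the two modules above by reduction to cyclic $\Lambda$. If $p\in P$, then $K_\fp[p]=H^c_\fp(D^+)_\fp$, which is divisible by every nonzero element of $D$.

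Let $p\notin P$. The snake lemma gives $K_\fp[p]/\xi\cong K_\fp[\xi]/p=0$. So $\xi$ is surjective on $K_\fp[p]$, and hence so is $[p]$. By Noether normalization, $h$ divides $p^ah_1$ in $D$ for some $a$ and some $h_1$ outside the minimal primes of $pD$. For dimension reasons $h_1$ is surjective on
\[
K_\fp[p,\xi]=H^{c-1}_\fp(D^+/p)_\fp.
\]
Since $K_\fp[p]$ is $\xi$-divisible and $\xi$-power torsion, $[h_1]$ is surjective on it. Finally $[h]$ divides $[p]^a[h_1]$ in $W$, because $D^+$ is normal.

(c) Let $H=H^{c+k+1}_\fm(W)$. By the case $\fp=\fm$ above, it is the only cohomology of $\RG_\fm(W)$, and it is $p$-divisible. Suppose $\zeta$ satisfies the hypothesis of $(*_g)$ and is nonzero at $\fp$. We may replace $\zeta$ by any multiple that is still nonzero at $\fp$. So we may assume that $\zeta$ comes from $K\otimes\Lambda$ or from $\Tor_1^\bZ(K,\Lambda)$.

In the first case, dividing $\Lambda$ by its torsion changes neither $K_\fp\otimes\Lambda$ nor $H\otimes\Lambda$. So we assume that $\Lambda$ is torsion-free and put $\Lambda_0=\Lambda/p$. In the second case we put $\Lambda_0=\Lambda[p]$. In both cases, the $p$-torsion of the functor of $K$ under consideration is naturally $K[p]\otimes_{\bF_p}\Lambda_0$, and likewise for $K_\fp$ and $H$.

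Passing to a further multiple, we may assume that $\zeta\in K[p,\xi]\otimes\Lambda_0$. Its coordinates in a basis of $\Lambda_0$ lie in $H^c_\fp(D^+)$ and satisfy the hypothesis of $(*_g)$. By Corollary~\ref{cor.domain} they vanish at $\fp$, a contradiction.
\end{proof}

Let $j\colon\Spec S[1/g]\to X$ be the inclusion. Call $\cF$ \emph{$g$-extended} if $\cF\cong\bR j_*j^*\cF$.

\begin{lemma}\label{lem.filtration}
Let $\cF\in D^+(X,\bZ)$. For $P\in\Spec R$, let $\cL_P$ be the restriction to $X_P$ of $\bR\underline\Gamma_{V(PS)}\cF$. Then $\bH^n_\fp(\cF)$ has a finite filtration with graded pieces
\[
\bigoplus_{\dim R/P=\ell}\bH^n_\fp(\bR\iota_{P*}\cL_P),\qquad0\leq\ell\leq\dim R.
\]
If $\cF$ is supported on $V(g)$, then $[g]$ kills $\bH^n_\fp(\cF)$. If $\cF$ is $g$-extended, then $[g]$ is surjective on $\bH^n_\fp(\cF)$, and $\Phi\cF$ satisfies $(*_g)$.
\end{lemma}
\begin{proof}
Let $\cF_\ell$ be the colimit of $\bR\underline\Gamma_{V(JS)}\cF$ over the ideals $J\subseteq R$ with $\dim R/J\leq\ell$. This is the Cousin filtration. Cohomology on spectral spaces turns cofiltered intersections of quasi-compact opens into colimits, so we have the usual triangles
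\[
\cF_{\ell-1}\longrightarrow\cF_\ell\longrightarrow\bigoplus_{\dim R/P=\ell}\bR\iota_{P*}\cL_P.
\]
If $\dim R/P'<\dim R/P$, choose $h\in P'\setminus P$. By Lemma~\ref{lem.strata}, $[h]$ is surjective on the modules attached to $P$ and is zero on those attached to $P'$. So every $\bA$-linear map from one of the former to one of the latter is zero. By induction on $\ell$, all connecting maps in the long exact sequences for $\bH^\bullet_\fp$ vanish. This gives the filtration.

If $\cF$ is supported on $V(g)$, then $\cL_P=0$ for $g\notin P$. If $\cF$ is $g$-extended, then $\cL_P=0$ for $g\in P$. The claims about $[g]$ now follow from Lemma~\ref{lem.strata}.

For $(*_g)$ we induct on $\ell$. Let $\zeta\in H^n_\fp(\Phi\cF_\ell)$ satisfy the hypothesis. Its image in the third term of the triangle vanishes at $\fp$ by Lemma~\ref{lem.strata}(c). So, after multiplication by an element that is invertible at $\fp$, it comes from some $\zeta'\in H^n_\fp(\Phi\cF_{\ell-1})$. The map $\bH^{n+k}_\fm(\cF_{\ell-1})\to\bH^{n+k}_\fm(\cF_\ell)$ is injective, so $\zeta'$ satisfies the hypothesis as well. Hence it vanishes at $\fp$.
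\end{proof}

To return from $\bA$ to $S$ we must control the cokernel of $\xi$. A quotient could acquire almost zero elements, so we embed this one in a module of the kind just studied. Put $\cZ=\bR j_*\bZ$.

\begin{lemma}\label{lem.cokernel}
We have $\Phi\bZ\cong\Phi\cZ$. There is a map $\cZ\to\cC$ of $g$-extended complexes such that, for all $\fp\ni p$ and all $n$, the kernel of $\bH^n_\fp(\cZ)\to\bH^n_\fp(\cC)$ is $\xi\bH^n_\fp(\cZ)$.
\end{lemma}
\begin{proof}
The stalk of $\bR j_*\bF_p$ at $x$ is $\RG(\Spec S_x[1/g],\bF_p)$. It has no higher cohomology by (G). The local ring $S_x$ is an integrally closed subring of $S_x[1/g]$, so $\Spec S_x[1/g]$ is nonempty and connected. Hence $\bF_p\cong\bR j_*\bF_p$, and $p$ is invertible on the cone of $\bZ\to\cZ$. The values of $\Phi$ have $p$-power torsion cohomology, so $\Phi$ kills this cone.

Write $\bH=\bH^n_\fp(\cZ)$, and let $\fb\subseteq\bA$ be the idempotent ideal generated by all $[p]^{1/p^e}$. Each summand of a graded piece of $\bH$ is divisible by $\xi$ or killed by $\fb$, by Lemma~\ref{lem.strata}. So $\fb$ kills $\bH/\xi\bH$. As $\xi=p-[p]$, we obtain
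\[
\xi\bH=\fb\bH+p\bH.
\]

Let $\cG_0$ be the extension by zero of $\bZ$ from $\Spec S[1/p]$. Since $S$ is $p$-torsion-free, $[p]$ is a nonzerodivisor on $\bA$ and on $\bA/p$. So $\fb$ is flat, and $\bA/\fb\to W((S/p)_{\red})$ is an isomorphism after derived reduction modulo $p$. It follows that $\Phi\cG_0=\fb\otimes_\bA\Phi\bZ$. Hence $\bH^n_\fp(\cG_0)\to\bH$ has image $\fb\bH$.

Put $\cG=\bR j_*j^*\cG_0$. The cone of $\cG_0\to\cG$ is supported on $V(g)$. By Lemma~\ref{lem.filtration}, the cokernel of $\bH^n_\fp(\cG_0)\to\bH^n_\fp(\cG)$ is both killed by $[g]$ and divisible by $[g]$, so it is zero. Therefore the natural map $\alpha\colon\cG\to\cZ$ also has image $\fb\bH$. We take for $\cC$ the cone of $(\alpha,p)\colon\cG\oplus\cZ\to\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.key}]
By Lemma~\ref{lem.cokernel} there is a triangle
\[
\Phi\cZ\xrightarrow{\ \xi\ }\Phi\cZ\longrightarrow\RG_{(p)}(S).
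\]
Let $\zeta\in H^n_\fp(S)$ satisfy the hypothesis of $(*_g)$. Its image in $H^{n+1}_\fp(\Phi\cZ)$ vanishes at $\fp$ by Lemma~\ref{lem.filtration}. After multiplying by an element outside $\fp$, we may lift $\zeta$ to $\zeta'\in H^n_\fp(\Phi\cZ)$.

Each element $[g]^{1/p^e}\zeta'/y^N$ maps to zero in $H^{n+k}_\fm(S)$. So it lies in $\xi\bH^{n+k}_\fm(\cZ)$, and hence dies in $\bH^{n+k}_\fm(\cC)$. Since $\Phi\cC$ satisfies $(*_g)$, the class $\zeta'$ dies in $\bH^n_\fp(\cC)$. By Lemma~\ref{lem.cokernel} it is divisible by $\xi$ in $\bH^n_\fp(\cZ)$. Therefore $\zeta$ vanishes at $\fp$.
\end{proof}

\subsection{Finite covers and trace ideals}

\begin{theorem}\label{thm.equational}
Let $g\in\fm$ and $\eta\in H^i_\fm(R)$. Then $\eta$ is $g$-almost zero in $H^i_\fm(B)$ for every perfectoid $R$-algebra $B$ if and only if it dies in a finite $R$-algebra $S$ for which $S[1/g]$ is a monic tower over $R[1/g]$.
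\end{theorem}
\begin{proof}
Take $T=R$. If the first condition holds, then $\eta$ is $g$-almost zero in $H^i_\fm(S_g^\wedge)=H^i_\fm(S_g)$. It is zero there by Theorem~\ref{thm.key}. By Lemma~\ref{lem.covers}(c), $H^i_\fm(S'_g)=H^i_\fm(S_g)$, and $\eta$ dies in a finite subalgebra of $S'_g$ of the required form.

Conversely, if $\eta$ dies in such an $S$, then it dies in $S_g$ by Lemma~\ref{lem.covers}(d). It is then $g$-almost zero in $H^i_\fm(\bT)$ by (b), and in every $H^i_\fm(B)$ by (a).
\end{proof}

For the rest of the section $R$ is $\bQ$-Gorenstein of index prime to $p$, and $T$ is a canonical cover. The next theorem does not assume perfectoid purity.

\begin{theorem}\label{thm.trace}
Let $g\in R$, and let $\fp\ni p$ be a prime. For $\zeta\in E_\fp$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C_R(g)\,\zeta=0$;
\item $\zeta$ is zero in $E_\fp\otimes_RS_g$;
\item $\zeta$ is $g$-almost zero in $E_\fp\otimes_R\bT$.
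\end{enumerate}
Consequently, if $I=(g_1,\dots,g_s)$, then $C_R(I)$ is the trace ideal of the integral algebra $\prod_iS_{g_i}$.
\end{theorem}
\begin{proof}
Let $c=\Height\fp$. As $R$ is complete and S2, it is equidimensional, and $E_\fp=H^c_\fp(\omega_R)_\fp$. For any $T$-algebra $B$, multiplication $\omega_R\otimes_RB\to B$ is an isomorphism outside a closed subset of $\Spec R$ of codimension at least two. So
\[
E_\fp\otimes_RB\cong H^c_\fp(B)_\fp,
\]
naturally in $B$. Now (ii) implies (iii) by Lemma~\ref{lem.covers}(b). Also (iii) implies (i) by Lemma~\ref{lem.covers}(a) and Lemma~\ref{lem.matlis}.

Assume (i). After multiplying by an element outside $\fp$, we may lift $\zeta$ to a class in $H^c_\fp(\omega_R)$ that is killed by $C_R(g)$. Then $C_R(g)$ kills every $\zeta/y^N\in H^{\dim R}_\fm(\omega_R)=E$. By Lemma~\ref{lem.matlis} these classes are $g$-almost zero in $E\otimes S_g^\wedge=H^{\dim R}_\fm(S_g)$. Theorem~\ref{thm.key}, applied to the image of $\zeta$ in $H^c_\fp(S_g)$, gives (ii).

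For $\fp=\fm$, Lemma~\ref{lem.matlis} now shows that $C_R(g)$ and $\tau_{S_g/R}$ have the same annihilator in $E$. So they are equal. Summing over the $g_i$ gives the last claim.
\end{proof}

\begin{corollary}\label{cor.main}
Suppose that $R$ is perfectoid pure. An ideal $I$ is compatible if and only if, for every $n$, there is a finite $R$-algebra $S$ with $I\subseteq\tau_{S/R}\subseteq I+p^nR$ that maps to a monic tower over $T_P$ for each prime $P\not\supseteq I$. Every compatible ideal is the trace ideal of an integral algebra, and of a finite algebra if it contains $p$.
\end{corollary}
\begin{proof}
Let $I=(g_1,\dots,g_s)$ be compatible. Then $I=C_R(I)=\sum_iC_R(g_i)$, and this is the trace ideal of an integral algebra by Theorem~\ref{thm.trace}.

Fix $n$ and $g=g_i$. Let $\fq$ be a primary component of $C_R(g)+p^nR$, with radical $\fp$. The module $(0:_{E_\fp}\fq)$ is finitely generated over $R_\fp$, and its annihilator in $R$ is $\fq$. By Theorem~\ref{thm.trace} it dies in $E_\fp\otimes S_g$. Purity gives $g\in C_R(g)\subseteq\fp$, so $E_\fp\otimes S_g=E_\fp\otimes S'_g$.

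By Lemma~\ref{lem.covers}(c) there is therefore a finite subalgebra $S_i\subseteq S'_g$, with $S_i[1/g]$ a monic tower over $T[1/g]$, such that $(0:_{E_\fp}\fq)$ dies in $E_\fp\otimes S_i$ for each of the finitely many $\fq$. Lemma~\ref{lem.matlis} and the map $S_i\to S_g$ give
\[
C_R(g_i)\subseteq\tau_{S_i/R}\subseteq C_R(g_i)+p^nR.
\]
Put $S=\prod_iS_i$. Then $I\subseteq\tau_{S/R}\subseteq I+p^nR$, with equality throughout if $p\in I$ and $n\geq 1$. If $P\not\supseteq I$, then some $g_i\notin P$, and $S$ maps to the monic tower $(S_i)_P$.

Conversely, let $S$ be as in the statement for a given $n$, and let $P\not\supseteq I$. The map at $P$ spreads out to a map from $S$ to a monic tower over $T[1/g]$ for some $g\in I\setminus P$. By Lemma~\ref{lem.covers}(d) and Theorem~\ref{thm.trace},
\[
C_R(g)=\tau_{S_g/R}\subseteq\tau_{S/R}\subseteq I+p^nR.
\]
These elements $g$ generate $I$ up to radical, so $C_R(I)\subseteq I+p^nR$. As $n$ is arbitrary, $I$ is compatible.
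\end{proof}

\begin{corollary}\label{cor.localize}
Let $\fp\ni p$ be a prime, and let $R'$ be the completion of $R_\fp$. Then $C_R(I)R'=C_{R'}(IR')$ for every ideal $I$. In particular, compatible ideals of $R$ extend to compatible ideals of $R'$, and $\fp$ is compatible if and only if $\fp R'$ is.
\end{corollary}
\begin{proof}
We may assume $I=(g)$. By Lemma~\ref{lem.matlis} over $R'$, the ideal $C_{R'}(g)$ kills $\zeta\in E_\fp$ exactly when $\zeta$ is $g$-almost zero in $E_\fp\otimes B$ for all perfectoid $R'$-algebras $B$. This follows from condition (iii) of Theorem~\ref{thm.trace}, by Lemma~\ref{lem.covers}(a). It also implies (iii): take for $B$ the $\fp$-adic completion of $\bT_\fp$, which is perfectoid by Lemma~\ref{lem.aic} and \cite[Proposition 2.1.11]{CS}. So $C_{R'}(g)$ and $C_R(g)R'$ have the same annihilator in $E_\fp$.
\end{proof}

\section{Further questions and examples}\label{sec.questions}

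We first show that the two departures from the statement of \cite{PS} cannot be avoided.

\begin{example}[Finite algebras do not suffice when $p\notin I$]
Let $R$ be a normal domain, and let $S$ be finite with $\tau_{S/R}\neq0$. Then $S$ maps to a finite extension domain of $R$. The field trace shows that the degree of this extension lies in $\tau_{S/R}$, so $\tau_{S/R}$ contains a power of $p$.

On the other hand, $R=\bZ_p[[x,y,z]]/(x^3+y^3+z^3)$ is perfectoid pure for $p\equiv1\pmod 3$ \cite{BMPb}. Its log canonical center $(x,y,z)$ is compatible \cite{Fay} and contains no power of $p$.
\end{example}

\begin{example}[Trace ideals need not be compatible]
Let $R=\bZ_p[[x,y,z]]/(xyz)$. It is Gorenstein. It is perfectoid pure, being a direct summand of the $\fm$-adic completion of
\[
\bZ_p[p^{1/p^\infty},x^{1/p^\infty},y^{1/p^\infty},z^{1/p^\infty}]/(xyz)^{1/p^\infty}.
\]
Let $S$ be the completed Stanley--Reisner ring over $\bZ_p$ of the $3m$-gon, with vertices $v_i$ for $i\in\bZ/3m$. The group $\bZ/m$ acts by $v_i\mapsto v_{i+3}$, and the ring of invariants is $R$.

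Both rings are completions of graded Gorenstein rings of $a$-invariant zero. So $\Hom_R(S,R)$ is free over $S$ on a generator of degree zero. The sum $\Tr$ over the group has degree zero and sends $v_0$ to $x$, so it is a generator. Hence
\[
\tau_{S/R}=\Tr(S)=(m,x,y,z).
\]
For $m=p^n$ these ideals approximate the compatible ideal $(x,y,z)$, as in the Main Theorem. For $n\geq2$ they are not radical. They are therefore not compatible, since $\sqrt I\subseteq C_R(\sqrt I)=C_R(I)$ for every ideal $I$ of a perfectoid pure ring.
\end{example}

The theorem of \cite{PS} has no condition on the index. We used ours only in Lemma~\ref{lem.covers}(a), in order to average over $\bZ/r$.

\begin{question}[Index divisible by $p$]
Let $R$ be perfectoid pure and $\bQ$-Gorenstein of arbitrary index. Is every compatible ideal the trace ideal of an integral algebra?
\end{question}

In \cite{CFM}, pairs are used to remove the same hypothesis from the theorem that perfectoid pure rings are log canonical. They may help here too.

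Theorem~\ref{thm.trace} realizes the ideals $C_R(I)$ without any purity assumption. These depend only on $\sqrt I$, so they do not account for all the ideals that perfectoid algebras can define.

\begin{question}[Arbitrary perfectoid traces]
Let $R$ be a normal quasi-Gorenstein domain and $B$ a perfectoid $R$-algebra. Is $\tau_{B/R}$ the trace ideal of an integral $R$-algebra?
\end{question}

\begin{thebibliography}{BMP+24b}

\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra Number Theory \textbf{6} (2012).

\bibitem[Bha20]{Bha20} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP+24a]{BMPa} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up to perturbation}, with an appendix by R.~Datta, arXiv:2401.00615.

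\bibitem[BMP+24b]{BMPb} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS22]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[BST15]{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015).

\bibitem[CFM+26]{CFM} H.~Cai, A.~Fayolle, L.~Ma, K.~Schwede, I.~Smirnov, K.~Tucker and J.~Waldron, \emph{Perfectoid pure and signature pairs}, arXiv:2610.22059.

\bibitem[CLM+22]{CLM} H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

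\bibitem[\v CS24]{CS} K.~\v Cesnavi\v cius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024).

\bibitem[CM21]{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021).

\bibitem[Elk73]{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973).

\bibitem[Fay25]{Fay} A.~Fayolle, \emph{Centers of perfectoid purity}, arXiv:2504.15569.

\bibitem[Fed83]{Fed} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[HH91]{HH91} M.~Hochster and C.~Huneke, \emph{Tight closure and elements of small order in integral extensions}, J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992).

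\bibitem[HL07]{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007).

\bibitem[ILO14]{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[MR85]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[PS20]{PS} T.~Polstra and K.~Schwede, \emph{Compatible ideals in $\bQ$-Gorenstein rings}, arXiv:2007.13810.

\bibitem[Sch10]{Sch} K.~Schwede, \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010).

\bibitem[Smi94]{Smi} K.~E.~Smith, \emph{Tight closure of parameter ideals}, Invent. Math. \textbf{115} (1994).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

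\end{thebibliography}

\end{document}
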